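# Exact string tension and Lorentz structure of confinement in the heavy–light quark–antiquark system

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlinear Dirac equation for a light quark bound to a static antiquark by the Gaussian field correlator is studied with its original nonlocal kernel, without WKB input or cutoffs. For every quark mass $m>0$ and every correlation length, the self-consistent string is proved to have tension exactly $\sigma$. Far from the source the mass operator is a Lorentz scalar on slow quarks and a spatial vector at momenta large compared with $r^{1/2}$. The spectrum is discrete and asymptotic to that of $|p|+\sigma r$. The squared energies therefore have radial and orbital slopes $2\pi\sigma$ and $4\sigma$, instead of the values $4\sigma$ and $2\sigma$ of a scalar potential. The case $m=0$ is not treated.

## I. Introduction

At large $N_c$, the method of field correlators leads to a closed nonlinear equation for a light quark in the field of a static antiquark [1]. Simonov and Tjon [2] evaluated its kernel on the WKB states of the Dirac equation with the scalar potential $\sigma r$, and solved the resulting linear problem numerically. They observed a linear scalar interaction and argued that the exact solution behaves in the same way. The kernel was not made self-consistent, so the formation of the string, its tension and its Lorentz nature were not established for the nonlinear equation.

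Other treatments have simplified the problem. One can insert the free propagator in the kernel [3,4], but this requires $mT_g\gg1$, where $T_g$ is the gluon correlation length [4]. One can also replace the kernel by a quadratic form [5], or by $\frac12[V(x)+V(y)-V(x-y)]$ [6,7]. The Dirac sea is then translation invariant and is described by a chiral angle. In these models the interaction was found to be scalar at low momentum and vector at high momentum, and the levels were related to the Salpeter equation. The original kernel admits no such reduction. Rigorous results on self-consistent Dirac seas [8] and on the rainbow gap equation [9] concern different kernels, without a string attached to a source.

The aim of this paper is to determine the large-distance mass operator and the high levels for the original kernel, at arbitrary $mT_g>0$. The tension and the scalar interaction proposed in [2] are proved to be correct for slow quarks. For high levels the scalar description fails, and the picture of [5–7] holds instead.

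Several ideas are borrowed. The positivity of the mass term is used as by Vafa and Witten [10] and in the theory of the matrix Dyson equation [11]. The large-distance limits are limit operators in the sense of [12]. The main step is an operator version of the Liouville theorem for harmonic maps into a hemisphere [13], and it relies on two-dimensional recurrence, as does the Mermin–Wagner theorem [14].

In section II we state the results and construct the solutions to which they apply. Section III proves the formation of the string. Section IV gives the spectrum. In section V we derive the scalar interaction and discuss chiral symmetry breaking (CSB).

## II. Derivation of equations

### A. The nonlinear Dirac equation

The instantaneous color-electric equation of [1,2] reads

$$H=\alpha\cdot p+\beta m+\beta M,\qquad \beta M=J\circ\Lambda,\qquad \Lambda=\operatorname{sign}H, \tag{1}$$

where $\circ$ denotes the pointwise product of integral kernels, and

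$$J(x,y)=c_0\,x\cdot y\int_0^1\!\!\int_0^1 G(sx-ty)\,ds\,dt,\qquad G(u)=e^{-u^2/4T_g^2},\qquad c_0=\frac{\sigma}{2\sqrt\pi\,T_g}. \tag{2}$$

The normalization is that of [1], for which $J(x,x)\simeq\sigma|x|$. All Dirac structures of $\Lambda$ are kept. Perturbative exchanges are not included.

We work in $L^2(\mathbb R^3;\mathbb C^4)$ with $\mathcal D=C_c^\infty$ and $\langle x\rangle=(1+x^2)^{1/2}$. The parameters $m,\sigma,T_g>0$ are arbitrary, and constants $C$ may depend on them. For a Hermitian $\Lambda$ and a real function $w(x)$, define

$$S=\tfrac12(\beta\Lambda+\Lambda\beta),\qquad S(\xi)=\langle\xi,S\xi\rangle,\qquad S_w(\xi)=\operatorname{Re}\langle w\xi,\beta\Lambda\xi\rangle .$$

The operator $S$ is the scalar part of $\Lambda$, and it commutes with $\beta$.

Let $\mathcal K$ be the set of Hermitian $\Lambda$ with $\|\Lambda\|\le1$ and the following properties.

- **(i)** $\Lambda$ is invariant under rotations, parity and time reversal, and anticommutes with $i\beta\gamma_5$.
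- **(ii)** $S_w\ge0$ for every bounded Lipschitz $w>0$ with $|\nabla w|\le2mw$.
- **(iii)** $\pm i[Q,\Lambda]\le c_QS$ for $Q=n\cdot x$ and $Q=n\cdot p$, $|n|=1$. Here $c_Q=1/m$ and $c_Q=b/m$ respectively, with $b$ fixed in section II B.

For $w=1$, condition (ii) says that the scalar density has the sign of the mass. The set $\mathcal K$ contains $0$ and $\beta$, and we shall see that iteration of Eq. (1) preserves it. In particular it contains all iterates of $\Lambda=\beta$, the first of which comes from a scalar Dirac operator like the reference problem of [2].

For $z=(x_0,p_0)$ put $W_z=e^{ip_0\cdot x}e^{-ix_0\cdot p}$ and $O_z=W_z^*OW_z$. Write $x_0=r_0e$ with $|e|=1$.

We shall prove that Eq. (1) has a solution in $\mathcal K$, and that **every such solution has the following three properties.**

**String formation.** For each $\epsilon>0$ there is $C_\epsilon$ such that

$$\|(\beta M-\sigma\Lambda|x|)\psi\|\le\epsilon\|\langle x\rangle\psi\|+C_\epsilon\|\psi\|,\qquad\psi\in\mathcal D. \tag{3}$$

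Since $\Lambda^2=1$, the tension is exactly $\sigma$.

**Lorentz structure.** For $\psi\in\mathcal D$ and $r_0\to\infty$,

$$\limsup\Big\|\Big(\frac{M}{\sigma r_0}-1\Big)W_z\psi\Big\|\le\frac{\|e\cdot p\,\psi\|}{m}\qquad\text{if } p_0=0, \tag{4}$$

$$\Big\|\Big(\frac{\beta M}{\sigma r_0}-\alpha\cdot\hat p_0\Big)W_z\psi\Big\|\to0\qquad\text{if } p_0^2/r_0\to\infty. \tag{5}$$

**Spectrum.** With $h_0=|p|+\sigma|x|$, for each $0<\epsilon<1$,

$$(1-\epsilon)h_0-C_\epsilon\le|H|\le(1+\epsilon)h_0+C_\epsilon . \tag{6}$$

### B. Properties of the kernel

The function $G$ is the convolution square of a Gaussian. Hence $J(x,y)$ is the scalar product of two vectors of a real Hilbert space, depending smoothly on $x$ and $y$. In an orthonormal basis,

$$J(x,y)=\sum_a\varphi_a(x)\varphi_a(y),\qquad J\circ O=\sum_a\varphi_aO\varphi_a . \tag{7}$$

For a quadratic form $F$ we write $\Phi(F)(\psi)=\sum_aF(\varphi_a\psi)$. The map $\Phi$ preserves positivity. The diagonal $v(x)=J(x,x)$ has radial derivative $\sigma\operatorname{erf}(|x|/2T_g)$, so $|\nabla v|\le\sigma$.

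We also need $J_n=n\cdot(\nabla_x+\nabla_y)J$. With $u=sx-ty$ one has $(s-t)y=u-s(x-y)$, and therefore

$$J_n=c_0\int_0^1\!\!\int_0^1\Big[n\cdot(x+y)\,G(u)+x\cdot\big(u-s(x-y)\big)\,n\cdot\nabla G(u)\Big]ds\,dt. \tag{8}$$

For a Schwartz function $F$, integration over $s$ or over $t$ gives $\iint|F(u)|\,ds\,dt\le C/\max(\langle x\rangle,\langle y\rangle)$. Thus, for derivatives of any order,

$$|\partial^\gamma J|\le C_\gamma\min(\langle x\rangle,\langle y\rangle),\qquad|\partial^\gamma J_n|\le C_\gamma\langle x-y\rangle . \tag{9}$$

Now shift both arguments by $r_0e$ and substitute $t=s+\tau/r_0$, so that $u\to s(x-y)-\tau e$. Integration over $\tau$ gives

$$\frac{J(r_0e+x,r_0e+y)}{r_0}\to\sigma g(x-y),\qquad J_e(r_0e+x,r_0e+y)\to\sigma g(x-y). \tag{10}$$

In the second limit the two terms of Eq. (8) contribute $2\sigma g$ and $-\sigma g$. By Eq. (9), the convergence is locally uniform with all derivatives. The limiting function is

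$$g(d)=\int_0^1G(sd_\perp)\,ds=\int\mu(dk)\,e^{ik\cdot d}. \tag{11}$$

Here $\mu$ is a mixture of centered Gaussians on the plane orthogonal to $e$. It is a symmetric probability measure with positive density and finite variance.

Condition (ii) implies locality. Let the sets $A,A'$ be at distance $d$, and take $w=\exp[2m\min(\operatorname{dist}(x,A),d)]$. Apply (ii) to $\xi_1+\xi_2$, with supports in $A$ and $A'$ and norms $1$ and $e^{-md}$. Three of the four terms are at most $1$. Choosing the relative phase in the fourth, we get

$$\|1_{A'}\Lambda1_A\|\le3e^{-md}. \tag{12}$$

For unit cubes $A,A'$ and a smooth kernel $f$, a Fourier expansion of $f$ gives

$$\|1_{A'}(f\circ O)1_A\|\le C\|f\|_{C^7}\|1_{A'}O1_A\|, \tag{13}$$

with the $C^7$ norm taken near $A'\times A$. By Eqs. (9) and (12), the blocks of $(J\circ\Lambda)\langle x\rangle^{-1}$ and of $J_n\circ\Lambda$ decay exponentially with $d$. Both operators are therefore bounded, uniformly over all $\Lambda$ obeying (ii). We take $b$ to be such a uniform bound for $\|J_n\circ\Lambda\|$.

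The same expansion shows that $(f\circ\Lambda)\psi$, $\psi\in\mathcal D$, converges when $\Lambda$ converges strongly and $f$ converges as in Eq. (10).

Finally, $H=\alpha\cdot p+\beta m+J\circ\Lambda$ is essentially self-adjoint on $\mathcal D$. Indeed, let $\chi_\ell=\chi(x/\ell)$ be a smooth cutoff. Equations (9), (12) and (13) bound $[H,\chi_\ell]$ uniformly in $\ell\ge1$, and this commutator tends strongly to zero. Any $\psi\in D(H^*)$ is locally in $H^1$. So $\chi_\ell\psi$ lies in the domain of the closure of $H$, and converges to $\psi$ in the graph norm.

### C. Ward identities and self-consistent solutions

Take $\Lambda\in\mathcal K$, build $H$ from it, and put $B_w(\psi)=\operatorname{Re}\langle w\psi,\beta H\psi\rangle$, $B=B_1$. The matrices $\beta\alpha_i$ are anti-Hermitian. Together with Eq. (7) this gives

$$B=m+\Phi(S),\qquad B_w\ge mw-\tfrac12|\nabla w|+\Phi(S_w). \tag{14}$$

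In particular $|H|\ge m$. Moreover $D(H)$ embeds continuously in $\mathcal H_B$, the completion of $\mathcal D$ in the norm $B^{1/2}$. Forms bounded by a multiple of $B$ are extended to $\mathcal H_B$ by continuity.

With $R_\omega=(H+i\omega)^{-1}$, the next iterate is the principal value integral $\Lambda'=\operatorname{sign}H=\pi^{-1}\int R_\omega\,d\omega$. Define

$$\mathcal T_0(F)(\xi)=\frac1\pi\int F(R_\omega\xi)\,d\omega .$$

Since $\operatorname{Re}\langle w\psi,i\omega\beta\psi\rangle=0$, we have $B_w(R_\omega\xi)=\operatorname{Re}\langle wR_\omega\xi,\beta\xi\rangle$. Integration yields the Ward identities

$$S'=\mathcal T_0(B),\qquad S'_w=\mathcal T_0(B_w). \tag{15}$$

By Eq. (14), $\Lambda'$ satisfies (ii). It satisfies (i) because $H$ does.

To check (iii), write $\delta O=i[Q,O]$. For $Q=n\cdot x$ and $Q=n\cdot p$ respectively,

$$\delta H=J\circ\delta\Lambda-n\cdot\alpha,\qquad\delta H=J\circ\delta\Lambda+J_n\circ\Lambda . \tag{16}$$

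In both cases $\pm\delta H\le c_QB$, and hence also $\pm\delta B\le c_QB$. By Gronwall's inequality, $V_t=e^{itQ}$ is a strongly continuous group on $\mathcal H_B$. The resolvent identity gives

$$\langle\xi,(V_t^*\Lambda'V_t-\Lambda')\eta\rangle=\frac1\pi\int d\omega\int_0^tds\;\delta H\big(V_{s-t}R_{-\omega}V_t\xi,\;V_sR_\omega\eta\big).$$

By Eq. (15), the map $\xi\mapsto R_\omega\xi$ is bounded from $L^2$ into $L^2(d\omega;\mathcal H_B)$. We may therefore divide by $t$ and let $t\to0$:

$$\langle\xi,\delta\Lambda'\eta\rangle=-\frac1\pi\int\delta H(R_{-\omega}\xi,R_\omega\eta)\,d\omega . \tag{17}$$

The Cauchy–Schwarz inequality and Eq. (15) bound this by $c_QS'(\xi)^{1/2}S'(\eta)^{1/2}$. Thus $\Lambda'\in\mathcal K$.

The set $\mathcal K$ is convex, compact and metrizable in the weak operator topology. By (iii), for $\psi\in\mathcal D$ the vectors $x\Lambda\psi$ and $p\Lambda\psi$ are bounded uniformly in $\Lambda$. Hence the vectors $\Lambda\psi$ form a precompact set, and weak convergence in $\mathcal K$ implies strong convergence.

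The corresponding Hamiltonians then converge on the common core $\mathcal D$, and so in the strong resolvent sense [15]. Their signs converge because of the gap $m$. The map $\Lambda\mapsto\Lambda'$ is thus continuous, and the Schauder–Tychonoff theorem gives a fixed point.

From now on $\Lambda$ is any solution in $\mathcal K$, so that $S'=S$.

## III. String formation

### A. Fast quarks

Let $\eta\in\mathcal D$ be supported within distance $L$ of $x_0$, and let $|p_0|\ge1$. Assume first that $\alpha\cdot\hat p_0\,\eta=\eta$. Denote by $v_*$ the maximum of $v$ on this ball, and put $\lambda=|p_0|+v_*$. Then

$$(H-\lambda)\eta=\sum_a\varphi_a(\Lambda-1)\varphi_a\eta+A\eta,\qquad A=\alpha\cdot(p-p_0)+\beta m+v-v_* . \tag{18}$$

On the ball, $|v-v_*|\le2\sigma L$. Introduce

$$P=\frac{1-\Lambda}{|H|+\lambda}=-\frac1\pi\int\frac{R_\omega\,d\omega}{\lambda+i\omega}.$$

It satisfies $P(H-\lambda)=\Lambda-1$. The Cauchy–Schwarz inequality and Eq. (15) give $B(P\xi)\le S(\xi)/\lambda$.

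Let $Y(\eta)$ be the least constant such that $|\langle\xi,(\Lambda-1)\eta\rangle|^2\le Y(\eta)S(\xi)$ for all $\xi$. Using $S\le1$ and $B\ge m$, we find

$$\|(\Lambda-1)\eta\|^2\le Y(\eta)\le\frac{\|(H-\lambda)\eta\|^2}{m\lambda}. \tag{19}$$

Pair Eq. (18) with $\zeta\in\mathcal D$. Since $B=m+\Phi(S)$,

$$|\langle\zeta,(H-\lambda)\eta\rangle|^2\le B(\zeta)\Big[\sum_aY(\varphi_a\eta)+\frac{\|A\eta\|^2}{m}\Big].$$

This extends to $\zeta=P\xi$ and yields

$$\lambda Y(\eta)\le\sum_aY(\varphi_a\eta)+\frac{\|A\eta\|^2}{m}. \tag{20}$$

The vectors $\varphi_a\eta$ satisfy the same assumptions as $\eta$, so Eq. (20) can be iterated. The products $f=\varphi_{a_1}\cdots\varphi_{a_n}$, summed over all indices, obey

$$\sum f^2=v^n,\qquad\sum|\nabla f|^2=n\kappa v^{n-1}+\tfrac14n(n-1)v^{n-2}|\nabla v|^2,$$

where $\kappa=\sum_a|\nabla\varphi_a|^2\le C\langle x\rangle$ by Eq. (9).

By Eq. (19), the remainder after $n$ steps is $O(n^2(v_*/\lambda)^n)$ and tends to zero. The resulting series are geometric series and their derivatives, with $\lambda-v_*=|p_0|$. Summing them gives

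$$\|(\Lambda-\alpha\cdot\hat p_0)\eta\|^2\le C_L\left[\frac{\|(p-p_0)\eta\|^2+\|\eta\|^2}{|p_0|}+\frac{\langle x_0\rangle}{p_0^2}\|\eta\|^2\right]. \tag{21}$$

Multiplication by $i\beta\gamma_5$ gives the same bound on the other eigenspace of $\alpha\cdot\hat p_0$. Hence Eq. (21) holds for every $\eta\in\mathcal D$ supported in the ball.

### B. Slow quarks

Consider a sequence with $r_0\to\infty$ and $p_0/r_0\to0$. By rotation invariance we may keep $e$ fixed. The operators $\Lambda_z$ obey (ii) and (iii). A subsequence therefore converges strongly to an operator $\Lambda_\infty$ with the same two properties and with $\Lambda_\infty^2=1$. In this subsection $S$ denotes its scalar part.

By Eq. (10), $H_z/(\sigma r_0)$ converges on $\mathcal D$ to

$$h=g\circ\Lambda_\infty=\int\mu(dk)\,e^{-ik\cdot x}\Lambda_\infty e^{ik\cdot x}.$$

The relation $[H,\Lambda]=0$ passes to the limit and gives $[h,\Lambda_\infty]=0$. We shall prove that

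$$h=\Lambda_\infty,\qquad[x_\perp,\Lambda_\infty]=0. \tag{22}$$

Consider a rotation by the angle $a/r_0$ about an axis orthogonal to $e$. After conjugation by $W_z$ it converges strongly, up to a phase, to a transverse translation by $a$. Here we use $p_0/r_0\to0$. Hence $\Lambda_\infty$ commutes with $p_\perp$.

It thus decomposes into operators $\Lambda(k)$ on $L^2(\mathbb R;\mathbb C^4)$, labelled by the transverse momentum $k$. By (iii) they are Lipschitz in $k$ in operator norm. They inherit (ii) and (iii) in the longitudinal variables $x_e=e\cdot x$ and $q=e\cdot p$. In this representation $h=\mu*\Lambda$, and

$$\Gamma(k)\equiv1-\Lambda(k)h(k)=\tfrac12\int\mu(dk')\,[\Lambda(k+k')-\Lambda(k)]^2\ge0. \tag{23}$$

We need a trace-class weight which preserves the positivity of the scalar density. With $c=b/m$, put

$$N=q^2+\cosh(mx_e)+c^2,\qquad X=N^{-1}.$$

Comparison with the quartic oscillator shows that $X$ is of trace class.

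For compactly supported smooth $\xi$, condition (ii) applies to the weight $\cosh(mx_e)$, truncated outside the support of $\xi$. Condition (iii) controls the commutator with $q$. Together they give

$$\operatorname{Re}\langle N\xi,\beta\Lambda(k)\xi\rangle\ge S(q\xi)-c\,S(q\xi)^{1/2}S(\xi)^{1/2}+c^2S(\xi)\ge\tfrac34c^2S(\xi).$$

The resulting inequality extends to the domain of $N$. Substituting $\xi=X\eta$ and conjugating with $\beta$, we obtain

$$\operatorname{Re}\,[X\beta\Lambda(k)]\ge\tfrac34c^2\,XS(k)X. \tag{24}$$

Now consider the bounded continuous function $F(k)=\operatorname{Tr}XS(k)=\operatorname{Re}\operatorname{Tr}X\beta\Lambda(k)$. Since $\Lambda-h=\Lambda\Gamma$, Eqs. (23) and (24) give

$$f\equiv F-\mu*F=\operatorname{Tr}\big(\operatorname{Re}[X\beta\Lambda]\,\Gamma\big)\ge\tfrac34c^2\operatorname{Tr}(XSX\,\Gamma)\ge0. \tag{25}$$

The sum $\sum_n\mu^{*n}*f$ telescopes and is at most $2\sup|F|$.

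A centered planar random walk with finite variance is recurrent: $\sum_n\mu^{*n}$ gives infinite mass to every disc about the origin [16]. Since $f$ is continuous and nonnegative, it must vanish. Thus $\Gamma XS^{1/2}=0$.

It remains to allow for a kernel of $S$. Condition (iii) implies $\pm i[Q,S]\le c_QS$. By Gronwall's inequality, $\ker S$ is then invariant under all $W_z$. It therefore equals $L^2\otimes E$ for some subspace $E\subset\mathbb C^4$.

By (iii) again, $[x,\Lambda_\infty]$ annihilates $\ker S$, so $\Gamma=0$ there. On the orthogonal complement the range of $XS^{1/2}$ is dense, because $X$ is injective and does not act on Dirac indices. Hence $\Gamma=0$ everywhere, and Eq. (23) gives Eq. (22).

### C. Uniform estimates

Introduce two operators, each with a phase-space weight and a norm:

$$Z_1=\beta M-\sigma\Lambda|x|,\qquad\rho_1=\langle x_0\rangle,\qquad\|\psi\|_1=\|\langle x\rangle\psi\|,$$

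$$Z_2=\Lambda\,\alpha\cdot p-|p|,\qquad\rho_2=\langle x_0\rangle+|p_0|,\qquad\|\psi\|_2=\|\langle x\rangle\psi\|+\|p\psi\|.$$

We claim that for every $\epsilon>0$

$$\|Z_i\psi\|\le\epsilon\|\psi\|_i+C_\epsilon\|\psi\|,\qquad i=1,2. \tag{26}$$

First let $\eta$ be supported in a fixed ball of radius $L$ about $x_0$. Then, for any $\epsilon'>0$,

$$\|Z_i\eta\|\le(\epsilon'\rho_i+C_{\epsilon',L})\big(\|\eta\|+\|(p-p_0)\eta\|\big). \tag{27}$$

For $Z_2$ this follows from the identity

$$Z_2=\Lambda\,\alpha\cdot(p-p_0)+(|p_0|-|p|)+(\Lambda-\alpha\cdot\hat p_0)\,\alpha\cdot p_0 .$$

The last term is bounded by $2|p_0|\le\epsilon'\rho_2$ if $|p_0|\le\epsilon'\rho_2/2$. Otherwise one applies Eq. (21).

For $Z_1$, take any sequence with $r_0\to\infty$. Along a subsequence, $(Z_1)_z/(\sigma r_0)$ tends on $\mathcal D$ to $g\circ\Lambda_\infty-\Lambda_\infty$, and one of two cases occurs.

- If $p_0/r_0\to0$, the limit vanishes by Eq. (22).
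- If $|p_0|/r_0$ stays away from zero, Eq. (21) shows that $\Lambda_\infty$ is a constant matrix. The limit then vanishes because $g(0)=1$.

These operators are uniformly bounded on functions supported in the ball. By Rellich's theorem the convergence is uniform on bounded sets of $H^1$, which proves Eq. (27).

Next we assemble the local bounds. Choose $L^2$-normalized Schwartz functions $\chi$ and $u$, such that $\chi$ and the Fourier transform of $u$ are supported in the unit ball. Let $\chi_L,u_L$ be their normalized dilations by $L\ge1$, and put $K_z=u_L(p-p_0)\chi_L(x-x_0)$. Plancherel's theorem in $p_0$ and in $x_0$ gives

$$\int\|Z_iK_z\psi\|^2\,d^6z=\int\|(Z_i)_\zeta\psi\|^2\,\nu_L(d\zeta), \tag{28}$$

where $\nu_L$ is a rapidly decreasing probability measure of width $1/L$.

Furthermore,

$$\|((Z_i)_\zeta-Z_i)\psi\|\le\theta(\zeta)\|\psi\|_i,$$

with $\theta(\zeta)\le C\langle\zeta\rangle$ and $\theta(\zeta)\to0$ as $\zeta\to0$. For $Z_2$ this is immediate from $\|\Lambda_\zeta-\Lambda\|\le C|\zeta|$. For $Z_1$ use Eqs. (9) and (13), noting that the blocks of $\Lambda_\zeta-\Lambda$ are bounded by $C\min(|\zeta|,e^{-md})$.

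We can therefore fix $L$ so large that the square root of Eq. (28) differs from $\|Z_i\psi\|$ by at most $\frac\epsilon2\|\psi\|_i$. The vector $K_z\psi$ is supported within distance $L+1$ of $x_0$, and

$$\int\rho_i^2\big(\|K_z\psi\|^2+\|(p-p_0)K_z\psi\|^2\big)\,d^6z\le C_L\|\psi\|_i^2 .$$

Without the factor $\rho_i^2$, the same integral is at most $C_L\|\psi\|^2$. Inserting Eq. (27) with $\epsilon'$ small enough proves Eq. (26).

The case $i=1$ is Eq. (3). Combined with Eq. (21), it gives Eq. (5).

## IV. Spectrum and comparison to the scalar potential

Since $|H|=\Lambda H$ and $\Lambda^2=1$, on $\mathcal D$ we have

$$|H|-h_0=Z_2+\Lambda Z_1+m\Lambda\beta .$$

By Eq. (26), this symmetric operator has relative bound zero with respect to $\mathcal A=(1+p^2+x^2)^{1/2}$. An operator bound of this kind implies the corresponding form bound [15]. The form domain of $\mathcal A$ is $H^{1/2}\cap L^2(\langle x\rangle dx)$, so $\mathcal A\le C(h_0+1)$. This proves Eq. (6).

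The resolvent of $h_0$ is compact. Hence $H$ has purely discrete spectrum, which is symmetric about zero by (i).

Fix the total angular momentum $j$ and its projection. List the positive levels of both parities together as $E_{j,1}\le E_{j,2}\le\dots$. List in the same way the eigenvalues $e_{j,n}$ of the spinless operator $h_0$ in the two waves $l=j\pm\frac12$. The min–max principle gives

$$(1-\epsilon)e_{j,n}-C_\epsilon\le E_{j,n}\le(1+\epsilon)e_{j,n}+C_\epsilon, \tag{29}$$

uniformly in $j$ and $n$. Every leading asymptotic law for $h_0$ therefore carries over to the nonlinear problem.

At fixed $l$, the standard phase-space count for $|p_r|+\sigma r<E$ gives $E^2/2\pi\sigma$ levels. Thus $E_{j,n}^2\sim\pi\sigma n$. Since $n$ counts two parities, this is $2\pi\sigma$ per radial excitation.

The lowest eigenvalue of $h_0$ in the wave $l$ lies between $2\sqrt\sigma\,[l(l+1)]^{1/4}$ and $2\sqrt{\sigma(l+3/2)}$. The lower bound follows from $|p|\ge\sqrt{l(l+1)}/r$, and the upper bound from an oscillator trial function. Hence $E_{j,1}^2\sim4\sigma j$.

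The total number $\mathcal N(E)$ of positive levels below $E$ is asymptotically $2(2\pi)^{-3}$ times the volume of $\{|p|+\sigma|x|<E\}$.

Table 1 compares these results with the known semiclassical values for a scalar potential; see [17,18] for the slopes.

**Table 1.** Asymptotic spectrum.

| Quantity | Self-consistent Eq. (1) | Dirac equation with scalar $\sigma r$ |
|---|---|---|
| $E^2$ per radial excitation | $2\pi\sigma$ | $4\sigma$ |
| $E^2$ per unit of $j$ | $4\sigma$ | $2\sigma$ |
| $\mathcal N(E)$ | $E^6/(45\pi\sigma^3)$ | $E^6/(24\sigma^3)$ |

Equation (5) explains the difference. The WKB kernel of [2] has range $1/(\sigma r)$, so it is scalar for all $|p|\ll\sigma r$. The self-consistent kernel is already a spatial vector for $|p|\gg r^{1/2}$, a region which contains almost all the phase space of a high level.

## V. Chiral symmetry breaking

It remains to prove Eq. (4). We set $p_0=0$ and show first that $\Lambda_\infty$ is also invariant under longitudinal translations.

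Take $Q=e\cdot p$ and $c=b/m$. Since $\int R_\omega\Lambda R_\omega\,d\omega=0$, Eq. (17) remains true if $\delta H$ is replaced by

$$J\circ\delta\Lambda+A,\qquad A=J_e\circ\Lambda-\sigma\Lambda .$$

We have $\|A\|\le b+\sigma$ and

$$A=(J_e-J/r_0)\circ\Lambda+(\beta M-\sigma r_0\Lambda)/r_0 .$$

Equations (10), (13) and (3) show that $\|A1_{\mathcal B}\|\to0$ for every ball $\mathcal B$ of fixed radius about $x_0$.

Fix a small $\epsilon>0$ and put

$$w=\min(\epsilon e^{m|x-x_0|},K),\qquad K=m^2c^2+4(b+\sigma)^2 .$$

Then $|\nabla w|\le mw$, and $A^*A\le w$ for large $r_0$.

Let $Y(\eta)$ now be the least constant in $|\langle\xi,\delta\Lambda\,\eta\rangle|^2\le Y(\eta)S(\xi)$. By (iii), $\delta\Lambda$ factors as $S^{1/2}$ times a bounded operator. So $Y$ is a quadratic form, and

$$\|\delta\Lambda\,\eta\|^2\le Y(\eta)\le c^2S(\eta).$$

Put $\mathcal T=\mathcal T_0\Phi$. This map preserves order on the forms bounded by a multiple of $S$. These include $S_w$, since (ii) applied to $w$ and $2K-w$ gives $0\le S_w\le2KS$.

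Apply the Cauchy–Schwarz argument leading to Eq. (20) to Eq. (17). Together with Eqs. (14) and (15), it gives

$$Y\le\mathcal TY+\frac1m\mathcal T_0(w),\qquad S_w\ge\mathcal TS_w+\frac m2\mathcal T_0(w),\qquad S=\mathcal TS+m\mathcal T_0(1). \tag{30}$$

With $w'=2w/m^2$, the form $U=Y-S_{w'}$ therefore satisfies $U\le\mathcal TU$.

The function $\chi=(2c^2-w')_+$ has compact support. The weight $w'-c^2+\chi=\max(w'-c^2,c^2)$ is allowed in (ii). Consequently

$$U\le c^2S-S_{w'}\le S_\chi .$$

The operator $\chi M$ is bounded, so $\Phi(S_\chi)\le C$. Iteration then gives

$$U\le\mathcal T^nS_\chi\le C\,\mathcal T^{n-1}\mathcal T_0(1).$$

The right side tends to zero on each vector, because the last identity in Eq. (30) implies $\sum_n\mathcal T^n\mathcal T_0(1)\le S/m$. Hence $U\le0$, and

$$\|\delta\Lambda\,\eta\|^2\le\frac2{m^2}\|w\eta\|\,\|\eta\|. \tag{31}$$

For $\eta=W_z\psi$ with fixed $\psi\in\mathcal D$, the right side is $O(\epsilon)$. Since $\epsilon$ is arbitrary, $[q,\Lambda_\infty]=0$.

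Thus $\Lambda_\infty$ commutes with $p$ and with $x_\perp$, and is a $4\times4$ matrix function of $q$ alone. Invariance under reflections in the planes containing $e$ leaves the matrices $1$, $\beta$, $\alpha\cdot e$ and $i\beta\,\alpha\cdot e$. Anticommutation with $i\beta\gamma_5$ removes the first and the last. Therefore

$$\Lambda_\infty=\beta\sin\vartheta(q)+\alpha\cdot e\,\cos\vartheta(q),\qquad\sin\vartheta\ge0 .$$

Time reversal makes $\cos\vartheta$ odd in $q$, so $\Lambda_\infty(0)=\beta$. Condition (iii) then gives $\|\Lambda_\infty(q)-\beta\|\le|q|/m$. This holds for every subsequential limit, and together with Eq. (3) it proves Eq. (4).

A distant quark with small radial momentum therefore feels the scalar potential $\sigma r$ with its full coefficient, however small $m$ is. This is an effect of self-consistency. If the free $\Lambda$ is inserted in the kernel, Eq. (10) gives at zero momentum the scalar tension

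$$\sigma\int\mu(dk)\,\frac{m}{\sqrt{m^2+k^2}},$$

which vanishes as $m\to0$. The exact scalar tension stays equal to $\sigma$.

In this sense the chirally noninvariant string survives the removal of the explicit breaking. The limits are taken in the order $r_0\to\infty$, then radial momentum to zero, then $m\to0$. Our estimates are not uniform in $m$. They do not prove CSB at fixed distance for $m=0$, nor a nonzero condensate in that limit.

## VI. Conclusion

For the nonlinear heavy–light equation with the original Gaussian kernel, we have proved that a string of tension exactly $\sigma$ forms for all $m>0$ and $T_g>0$. The reason is that the distant string averages the Dirac sea over two transverse momentum components. This averaging is recurrent, and the positivity of the scalar density then forbids any dependence on those components.

The string acts as a Lorentz scalar on slow quarks and as a spatial vector on fast ones. The spectrum is discrete and obeys the Salpeter law (6), which replaces the scalar Dirac asymptotics assumed in [2].

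These results hold for every solution in $\mathcal K$, so uniqueness is not needed. They do not determine the low-lying $B$ and $D$ levels. The Coulomb term, retardation, and the color-magnetic terms needed for a rotating string [7,18] lie outside Eq. (1).
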